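\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bbc}{\bar{\bm{c}}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\one}{\bm{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maxwell--Stefan--Cahn--Hilliard systems]{Energy equality and unconditional
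weak-strong uniqueness for Maxwell--Stefan--Cahn--Hilliard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maxwell--Stefan--Cahn--Hilliard systems with degenerate mobility are studied in
smooth bounded domains of dimension at most three. Huo, J\"ungel, and Tzavaras proved
weak-strong uniqueness for these systems under three hypotheses on the weak solution
which their existence theorem does not provide. All three are established here:
global weak solutions with finite dissipation exist, and each of them satisfies the
energy and entropy balances with equality. Weak-strong uniqueness is then shown for
positive strong solutions that only lie in $L^{8/3}(0,T;H^3(\Omega))$, a scaling
critical space in three dimensions. A second uniqueness theorem allows the strong
solution to vanish, under an algebraic condition which always holds for binary
mixtures. The main tool is a Bernis-type inequality for maps into the simplex,
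which bounds the Hessian in $L^3(\Omega)$ by the degenerate dissipation.
\end{abstract}

\keywords{Cross-diffusion systems, degenerate mobility, energy equality,
weak-strong uniqueness, Bernis inequality, Maxwell--Stefan equations,
Cahn--Hilliard equations.}

\subjclass[2020]{35A02, 35A23, 35K35, 35K65, 35Q35.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a fluid mixture with diffuse interfaces, the friction between the species is
balanced by forces which depend on third derivatives of the volume fractions. The
resulting Maxwell--Stefan--Cahn--Hilliard equations form a fourth-order cross-diffusion
system whose mobility degenerates wherever a species is absent. Weak solutions exist
for all times, but their uniqueness is not known, even for two species. One would at
least like to know that they agree with a regular solution whenever there is one.
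In this paper, we prove this property in a class of weak solutions for which we
also prove global existence.

\subsection{Model equations and state of the art}

Let $n\ge2$. The volume fractions $\bc=(c_1,\ldots,c_n)$ take values in the simplex
$\Sigma=\{\bc\in[0,1]^n:\sum_ic_i=1\}$. Together with the velocities $u_i$, they solve
\begin{align}
  & \pa_tc_i+\diver(c_iu_i)=0,\qquad \sum_{j=1}^nc_ju_j=0, \label{1.eq1}\\
  & c_i\na\mu_i-c_i\sum_{j=1}^nc_j\na\mu_j=-\sum_{j=1}^nK_{ij}(\bc)c_ju_j,\qquad
  \mu_i=\log c_i+\frac{\pa W}{\pa c_i}(\bc)-\Delta c_i \label{1.eq2}
\end{align}
in $\Omega\subset\R^d$ for $t>0$ and $i=1,\ldots,n$, with
\begin{equation}\label{1.bic}
  \bc(0)=\bc^0\quad\mbox{in }\Omega,\qquad
  c_iu_i\cdot\nu=\na c_i\cdot\nu=0\quad\mbox{on }\pa\Omega.
\end{equation}
Here $K$ is the friction matrix, $\nu$ is the outer normal, and $W$ is a smooth,
possibly nonconvex, interaction potential. The entropy and the free energy are
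$$
  \H(\bc)=\sum_{i=1}^n\int_\Omega(c_i\log c_i-c_i+1)dx,\qquad
  \E(\bc)=\H(\bc)+\int_\Omega\Big(W(\bc)+\frac12|\na\bc|^2\Big)dx.
$$

Systems of this type arise as high-friction limits of Euler--Korteweg flows
\cite{HJT19}. The existence theory for degenerate Cahn--Hilliard equations and systems
in several dimensions goes back to Elliott and Garcke \cite{ElGa96,ElGa97}; see also
\cite{EMP21}. The work closest to ours is that of Huo, J\"ungel, and Tzavaras
\cite{HJT}, who treated \eqref{1.eq1}--\eqref{1.bic} with $W=0$. They constructed
global weak solutions and proved \cite[Theorem 2]{HJT} that a weak solution $\bc$
equals a strong solution $\bbc$ with the same datum, provided that
\begin{itemize}
\item[(a)] the forces $\sqrt{c_i}(\na\mu_i-\sum_jc_j\na\mu_j)$ are square integrable;
\item[(b)] $\bc$ satisfies the energy inequality;
\item[(c)] $\bc$ satisfies the entropy inequality;
\item[(d)] $\bbc\in L^\infty(0,T;W^{3,\infty}(\Omega))$, and certain expressions
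involving fifth derivatives of $\bbc$ are bounded;
\item[(e)] $\bar c_i\ge m>0$ for all $i$.
\end{itemize}
Their existence theorem yields one combined energy-entropy inequality, which contains
an unidentified weak limit. Thus (a)--(c) remained hypotheses.

More is known for the second-order Maxwell--Stefan system. After the weak-strong
uniqueness result of \cite{HJT22}, Berselli, Georgiadis, and Tzavaras \cite{BGT24}
showed that all weak solutions satisfy the entropy equality. Geltner, Heitzinger, and
J\"ungel \cite{GHJ26} removed the positivity of the strong solution and lowered its
regularity. For the scalar Cahn--Hilliard equation with nondegenerate mobility, weak
solutions are unique in two dimensions \cite{CGGG25}. For degenerate mobilities, the
recent work \cite{CGR26}, which allows for a singular gradient coefficient, obtains an
energy inequality and lists uniqueness as an open problem. To our knowledge, the energy
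equality and the unconditional weak-strong uniqueness proved below are new in dimensions
$d=2,3$ already for the scalar degenerate equation, which corresponds to $n=2$.

\subsection{Key ideas of the analysis}

As in \cite{HJT}, we invert \eqref{1.eq2} by means of the Bott--Duffin inverse. Set
$\bs=\sqrt{\bc}=(\sqrt{c_1},\ldots,\sqrt{c_n})$ and
\begin{equation}\label{1.mat}
\begin{aligned}
  & R=\operatorname{diag}(\bs),\quad P=I-\bs\bs^T,\quad D=R^{-1}KR,\quad
  M=P(D+I-P)^{-1},\\
  & F=PR,\quad G=F^TF=\operatorname{diag}(\bc)-\bc\bc^T,\quad B=RMR.
\end{aligned}
\end{equation}
Then $F_{ij}=s_i(\delta_{ij}-c_j)$, and the system becomes
$\pa_t\bc=\diver(B(\bc)\na\bm\mu)$. The energy dissipation does not control
$\na\Delta\bc$, but only the degenerate combination $\bet=F(\bc)\na\Delta\bc$.
Our first idea is that this combination still yields a bound without weights:
\begin{equation}\label{1.bernis}
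  \int_\Omega\big(|\na^2\bc|^3+|\na\sqrt{\bc}|^6\big)dx
  \le C\int_\Omega|F(\bc)\na\Delta\bc|^2dx.
\end{equation}
Scalar estimates with right-hand side $\int v^\gamma|\na\Delta v|^2dx$ are due to Bernis
\cite{Ber96} for $d=1$ and to Gr\"un \cite{Gru01} for convex domains; see also
\cite{LiNi24}. The range $2-\sqrt{8/(8+d)}<\gamma<3$ of Gr\"un's estimate does not
contain the exponent $\gamma=1$ needed here. We prove \eqref{1.bernis} by testing
$\diver(c_k\na c_i-c_i\na c_k)$ with a monotone function of $\Delta(c_i-c_k)$ and
applying the square root estimate of Lions and Villani \cite{LiVi95}.

Since $1/3+1/6=1/2$, inequality \eqref{1.bernis} bounds $|\Delta\bc||\na\sqrt{\bc}|$ in
$L^2$. This is what is needed to commute the weight $F(\bc)$ with a smoothing operator,
in the spirit of the commutator lemma of \cite{DiLi89}. The energy equality follows.

For the uniqueness, we estimate $\bw=\bc-\bbc$ in $H^1(\Omega)$; no relative entropy is
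used. If $\bbc$ is positive, we distinguish two kinds of times. When $\bw$ is uniformly
small, the system is nondegenerate. When it is not, but $\|\bw\|_{H^1}$ is small,
interpolation and \eqref{1.bernis} force the dissipation to be so large that it absorbs
the error terms. If $\bbc$ may vanish, we use the second-order part of the system,
which does not degenerate, in the directions where the fourth-order part does.

\subsection{Main results}

We use the following assumptions on the data:
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\le3$, is bounded, connected, and smooth,
and $Q_T=\Omega\times(0,T)$.
\item[(A2)] Initial data: $\bc^0\in H^1(\Omega)$ has values in $\Sigma$.
\item[(A3)] Potential: $W\in C^4(\R^n)$. Since only the values near $\Sigma$ matter,
we take $W$ compactly supported.
\end{itemize}
Let $\Sigma^\circ$ be the set of $\bc\in\Sigma$ with positive components. The friction
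matrix always satisfies (K1)--(K2) below, while (K3) or (K4) is needed for uniqueness.
\begin{itemize}
\item[(K1)] $D$ extends continuously to $\Sigma$, and for all $\bc\in\Sigma$, $D(\bc)$
is symmetric and positive semidefinite with kernel $\operatorname{span}\{\sqrt{\bc}\}$.
\item[(K2)] $K$ is bounded on $\Sigma^\circ$.
\item[(K3)] $K$ is locally Lipschitz continuous on $\Sigma^\circ$.
\item[(K4)] $K$ extends to a function in $C^2(\Sigma)$.
\end{itemize}
Conditions (K1)--(K3) follow from Assumptions (B1)--(B4) of \cite{HJT}. We do not
require $D$ to be differentiable up to the boundary of $\Sigma$. This matters, since the
classical Maxwell--Stefan matrix has entries proportional to $\sqrt{c_ic_j}$. That
matrix satisfies (K1)--(K4); see Section \ref{sec.exam}.

Let $H^2_N(\Omega)=\{v\in H^2(\Omega):\na v\cdot\nu=0\}$. For
$a\in H^1(\Omega)\cap L^\infty(\Omega)$ and $p\in L^2(\Omega)$, we define the
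distribution
\begin{equation}\label{1.prod}
  a\na p:=\na(ap)-p\na a.
\end{equation}
If $\bc\in H^2_N(\Omega)$ has values in $\Sigma$, then $\sqrt{\bc}\in W^{1,4}(\Omega)$
by Lemma \ref{lem.LV} below. Hence we may set
\begin{equation}\label{1.zeta}
  \bet=F(\bc)\na\Delta\bc,\qquad \brho=2\na\sqrt{\bc}+F(\bc)W''(\bc)\na\bc,\qquad
  \bze=\brho-\bet.
\end{equation}
For smooth positive $\bc$, we have $\bze=F\na\bm\mu$, which is the force in (a),
and $RM\bze=B\na\bm\mu$.

\begin{definition}
A function $\bc:Q_T\to\Sigma$ is a {\em weak solution} to \eqref{1.eq1}--\eqref{1.bic}
on $[0,T]$ if
$$
  \bc\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_N(\Omega))
  \cap H^1(0,T;H^1(\Omega)'),\qquad \bze\in L^2(Q_T),
$$
$\bc(0)=\bc^0$, and for a.e.\ $t$ and all $\bm\phi\in H^1(\Omega)$,
\begin{equation}\label{1.weak}
  \langle\pa_t\bc,\bm\phi\rangle=-\int_\Omega\bJ:\na\bm\phi\,dx,\qquad
  \mbox{where }\bJ=R(\bc)M(\bc)\bze.
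\end{equation}
\end{definition}

The definition includes (a), which says that the dissipation is finite and gives a
meaning to the velocities through $\sqrt{c_i}u_i=-(M\bze)_i$. It includes no energy or
entropy inequality. The first theorem shows that (a) can always be achieved.

\begin{theorem}[Global existence]\label{thm.ex}
Under Assumptions (A1)--(A3) and (K1)--(K2), there is a function $\bc$ which is a weak
solution on $[0,T]$ for every $T>0$.
\end{theorem}

The second theorem shows that (b) and (c) are automatic.

\begin{theorem}[Energy and entropy equalities]\label{thm.en}
Under Assumptions (A1)--(A3) and (K1)--(K2), every weak solution belongs to
$C([0,T];H^1(\Omega))$ and satisfies
\begin{equation}\label{1.reg}
  \sup_{0\le t\le T}\int_\Omega|\na\bc|^2dx+\int_{Q_T}\big(|\bet|^2+|\na^2\bc|^3
  +|\na\sqrt{\bc}|^6\big)dxdt\le C\bigg(\int_\Omega|\na\bc^0|^2dx+T\bigg),
\end{equation}
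where $C$ depends only on $\Omega$, $n$, $K$, and $W$. Moreover, for all $t\in[0,T]$,
\begin{align}
  \E(\bc(t))+\int_0^t\int_\Omega M(\bc)\bze:\bze\,dxd\tau&=\E(\bc^0),\label{1.E}\\
  \H(\bc(t))+2\int_0^t\int_\Omega M(\bc)\bze:\na\sqrt{\bc}\,dxd\tau&=\H(\bc^0).
  \label{1.H}
\end{align}
\end{theorem}

The two integrands are the rigorous forms of $\sum_{i,j}B_{ij}\na\mu_i\cdot\na\mu_j$ and
$\sum_{i,j}B_{ij}\na\log c_i\cdot\na\mu_j$. Next, we replace (d) by a condition of
Serrin type.

\begin{theorem}[Weak-strong uniqueness]\label{thm.wsu}
Suppose that (A1)--(A3) and (K1)--(K3) hold, and let
$$
  r=2\ \mbox{ if }d=1,\qquad r>2\ \mbox{ if }d=2,\qquad r=8/3\ \mbox{ if }d=3.
$$
Let $\bbc\in L^r(0,T;H^3(\Omega))$ be a weak solution with datum $\bbc^0$ such that
$\bar c_i\ge m>0$ in $Q_T$ for all $i$. Then every weak solution $\bc$ satisfies
\begin{equation}\label{1.stab}
  \sup_{0\le t\le T}\|\bc(t)-\bbc(t)\|_{H^1(\Omega)}\le C\|\bc^0-\bbc^0\|_{H^1(\Omega)},
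\end{equation}
where $C$ may depend on $\bbc$ and $T$ but not on $\bc$. In particular,
$\bc^0=\bbc^0$ implies that $\bc=\bbc$.
\end{theorem}

For $\bar c_i\ge m$, the relative energy of \cite{HJT} is comparable to
$\|\bc-\bbc\|_{H^1}^2$, so \eqref{1.stab} is a stability estimate in the same distance.
If $d=3$, the norm of $\na^3\bbc$ in $L^{8/3}(0,T;L^2(\Omega))$ is invariant under the
scaling $\bbc(\lambda x,\lambda^4t)$ of the principal part.

The required regularity is low enough to be verified for rough data. Let $X^\sigma$,
$\sigma\in\R$, be the Hilbert scale generated by $(I-\Delta)^{1/2}$ with Neumann
conditions. Thus $X^{-1}=H^1(\Omega)'$, $X^1=H^1(\Omega)$, $X^2=H^2_N(\Omega)$,
$X^3=H^3(\Omega)\cap X^2$, and $X^4=\{v\in X^2:\Delta v\in X^2\}$.

\begin{corollary}[Uniqueness for positive data]\label{cor}
Suppose that (A1)--(A3) and (K1)--(K3) hold, $\min_i\inf_\Omega c_i^0>0$, and
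$\bc^0\in X^\sigma$, where $\sigma=1$ if $d=1$ and $\sigma>d/2$ if $d=2,3$.
\begin{itemize}
\item[\rm(i)] There is $T_*>0$ such that the weak solution on $[0,T_*]$ is unique.
\item[\rm(ii)] If $d\le2$ and some weak solution has components bounded away from zero
in $Q_T$, then it is the only weak solution on $[0,T]$.
\end{itemize}
\end{corollary}

Finally, we turn to (e). Let $\Z(\bc)=\{i:c_i=0\}$. Under (K4), we call a state
$\bc\in\Sigma$ {\em admissible} if
\begin{equation}\label{1.adm}
  \bigg(\sum_{i\in\Z(\bc)}K_{ii}(\bc)\bigg)\bigg(\sum_{i\in\Z(\bc)}
  \frac{1}{K_{ii}(\bc)}\bigg)<\big(2n-|\Z(\bc)|\big)^2.
\end{equation}
The numbers $K_{ii}(\bc)$ in these sums are positive by Lemma \ref{lem.M}. Every state
with at most one vanishing component is admissible. In particular, all states are
admissible if $n=2$.

\begin{theorem}[Weak-strong uniqueness without positivity]\label{thm.vac}
Suppose that (A1)--(A3) and (K1)--(K4) hold. Let $\bbc\in L^4(0,T;X^4)$ be a weak
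solution. Then $\bbc$ is continuous on $\overline{Q_T}$, and if all its values are
admissible, \eqref{1.stab} holds for every weak solution $\bc$.
\end{theorem}

Condition \eqref{1.adm} can fail only where several species with very different friction
coefficients vanish together. We do not know whether it can be dropped. The
uniqueness of weak solutions in the absence of a strong solution also remains open.

Section \ref{sec.mobil} contains the algebraic preliminaries and the proof of
\eqref{1.bernis}. The four theorems are proved in Sections \ref{sec.ex}--\ref{sec.vac},
and Corollary \ref{cor} in Section \ref{sec.cor}. Examples are given in Section
\ref{sec.exam}.

\subsection*{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and use the same symbols for spaces
of scalar and vector-valued functions. Gradients and fluxes are $n\times d$ matrices with
one row for each species, and ``:'' is their Euclidean product. We set
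$\one=(1,\ldots,1)^T$ and $\T=\{\bz\in\R^n:\one\cdot\bz=0\}$. The Neumann resolvent is
$S_\eps=(I-\eps\Delta)^{-1}$. It is a contraction on $L^3(\Omega)$ and on each
$X^\sigma$, and it converges strongly to the identity in these spaces as $\eps\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of the mobility matrix and a Bernis-type inequality}\label{sec.mobil}

We first collect some facts about the matrices \eqref{1.mat}. Then we prove
\eqref{1.bernis} and deduce a commutator estimate. The evolution equation plays no role
in this section.

\subsection{The mobility matrix}

For $\bz\in\T$ and $\bc\in\Sigma$, we have
\begin{equation}\label{2.F}
  |F(\bc)\bz|^2=\sum_{i=1}^nc_i(z_i-\bc\cdot\bz)^2\ge\big(\min_ic_i\big)|\bz|^2.
\end{equation}
On $\Sigma^\circ$, we define $A^0=RMR^{-1}$ and $A=A^0+BW''$, so that
$\bJ=A(\bc)\na\bc-B(\bc)\na\Delta\bc$ for positive $\bc\in X^3$. Parts (i) and (ii) of
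the next lemma follow \cite[Section 2.1]{HJT}.

\begin{lemma}[Properties of $M$ and $A$]\label{lem.M}
Let (K1)--(K2) hold.
\begin{itemize}
\item[\rm(i)] $M$ is continuous on $\Sigma$ and symmetric, $M=MP=PM$, and there are
$\lambda_m,\lambda_M>0$ such that
$\lambda_m|P\bz|^2\le\bz\cdot M\bz\le\lambda_M|P\bz|^2$ for $\bz\in\R^n$. In particular,
$RM=F^TM$ and $B=F^TMF$.
\item[\rm(ii)] If $c_j=0$, then $s_iM_{ij}(\bc)=0$ for all $i$.
\item[\rm(iii)] Under (K3), $A$ and $B$ are locally Lipschitz continuous on
$\Sigma^\circ$.
\item[\rm(iv)] Under (K4), we have $A^0,A,B\in C^2(\Sigma)$, $RM=A^0R$, and
$\one^TA^0=0$. If $c_i=0$, then $K_{ii}>0$ and $A^0_{ij}=\delta_{ij}/K_{ii}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $D+I-P$ is symmetric, positive definite, and continuous on the compact set
$\Sigma$, and it commutes with $P$. This gives (i). On $\Sigma^\circ$, conjugation by $R$
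yields
\begin{equation}\label{2.A}
  A^0=(I-\bc\one^T)(K+\bc\one^T)^{-1},\qquad\det(K+\bc\one^T)=\det(D+I-P),
\end{equation}
and the determinant is bounded away from zero. Hence $A^0$ is bounded, that is,
$s_i|M_{ij}|\le Cs_j$. This inequality extends to $\Sigma$ and proves (ii). Part (iii)
and the first statement of (iv) follow from \eqref{2.A} and $B=A^0R^2$.

The symmetry of $D$ means that $K_{ij}c_j=K_{ji}c_i$. By continuity, $K_{ij}=0$ on the
face $\{c_i=0\}$ for $j\ne i$. On this face, $K_{ii}=D_{ii}>0$, because the $i$th unit
vector $\bm e_i$ is orthogonal to $\bs$. Thus the $i$th rows of $K+\bc\one^T$ and
$I-\bc\one^T$ are $K_{ii}\bm e_i^T$ and $\bm e_i^T$, and \eqref{2.A} gives the last claim.
\end{proof}

\subsection{A Bernis-type inequality}

We start with two auxiliary results.

\begin{lemma}[Product rule]\label{lem.prod}
Let $a_k,b\in H^1(\Omega)\cap L^\infty(\Omega)$ and $p_k\in L^2(\Omega)$ for finitely
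many $k$. If $\sum_ka_k\na p_k=g\in L^1(\Omega)$ in the sense of \eqref{1.prod}, then
$\sum_k(ba_k)\na p_k=bg$.
\end{lemma}

\begin{proof}
The function $f=\sum_ka_kp_k\in L^2(\Omega)$ has the gradient
$g+\sum_kp_k\na a_k\in L^1(\Omega)$. Since $b\na f$ and $f\na b$ are integrable,
$\na(bf)=b\na f+f\na b=bg+\sum_kp_k\na(ba_k)$.
\end{proof}

The next lemma is a version of the estimate in \cite{LiVi95} for Neumann conditions. The
case $q=2$ has been used for degenerate phase-field models, for instance in \cite{GHL26}.

\begin{lemma}[Square roots]\label{lem.LV}
There is $C=C(\Omega)$ such that for all $q\in[2,3]$ and all nonnegative
$v\in H^2_N(\Omega)$ with $\Delta v\in L^q(\Omega)$,
$$
  \|\na^2v\|_q+\|\na\sqrt v\|_{2q}^2\le C\|\Delta v\|_q.
$$
\end{lemma}

\begin{proof}
The bound for $\na^2v$ is the $L^q$ estimate for the Neumann problem. Its constant is
uniform in $q\in[2,3]$ by interpolation. Let $\psi=|\na v|^2/(v+\eps)$. Since
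$\na v\in L^6(\Omega)$, the field $\psi^{q-1}\na v$ lies in $W^{1,1}(\Omega)$, and its
normal trace vanishes. Integrating its divergence, we obtain
$$
  (q-1)\int_\Omega\psi^qdx\le(2q-2+\sqrt d)\int_\Omega\psi^{q-1}|\na^2v|dx.
$$
Hence $\|\psi\|_q\le C\|\na^2v\|_q$, and we let $\eps\to0$.
\end{proof}

For the rest of this section, let $\bc\in H^2_N(\Omega)$ have values in $\Sigma$ and
satisfy $\bet\in L^2(\Omega)$. We write $\bz=\Delta\bc$, which has values in $\T$.
Lemma \ref{lem.prod} and $F_{ij}=s_i(\delta_{ij}-c_j)$ show that $\sum_is_i\eta_i=0$.
Thus $P\bet=\bet$, and likewise $P\bze=\bze$. The same lemma gives
\begin{equation}\label{2.g}
  (s_is_k)\na(z_i-z_k)=g_{ik}:=s_k\eta_i-s_i\eta_k\in L^2(\Omega).
\end{equation}

\begin{lemma}[Bernis-type inequality]\label{lem.bernis}
We have $\bc\in W^{2,3}(\Omega)$, $\bs\in W^{1,6}(\Omega)$, and
$$
  \|\na^2\bc\|_3^3+\|\na\bs\|_6^6\le C(\Omega,n)\|\bet\|_2^2.
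$$
\end{lemma}

\begin{proof}
Let $\ell\in(2,3)$ and $N>0$. The function $f(y)=\min\{|y|,N\}^{\ell-2}y$ is odd,
increasing, and Lipschitz continuous, with $f'(y)\le2\min\{|y|,N\}^{\ell-2}$.
Set $Z_N=\min\{|\bz|,N\}$.

{\em Step 1: Integration by parts.} Fix $i,k$ and write $a=s_is_k$, $p=z_i-z_k$,
$g=g_{ik}$, and
$$
  V=c_k\na c_i-c_i\na c_k=aU,\qquad U=2(s_k\na s_i-s_i\na s_k).
$$
Then $V\in H^1(\Omega)$, $V\cdot\nu=0$, and $\diver V=c_kz_i-c_iz_k$. By Lemma
\ref{lem.LV}, $U,\na a\in L^4(\Omega)$. It follows from \eqref{2.g} that
$p_\eps=ap/(a+\eps)$ lies in $W^{1,4/3}(\Omega)\cap L^2(\Omega)$, with
$$
  a\na p_\eps=\frac{a}{a+\eps}\,g+\frac{\eps a}{(a+\eps)^2}\,p\na a.
$$
Therefore $f(p_\eps)V\in W^{1,1}(\Omega)$. The divergence theorem and
$|p_\eps|\le|p|\le2|\bz|$ give
$$
  \int_\Omega f(p_\eps)\diver V\,dx\le C\int_\Omega Z_N^{\ell-2}|U|
  \Big(|g|+\frac{\eps a}{(a+\eps)^2}|p||\na a|\Big)dx.
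$$
The factor $\eps a/(a+\eps)^2$ is bounded and tends to zero pointwise, and
$|U||p||\na a|$ is integrable. On the left, $p_\eps\to p$ on $\{a>0\}$. On $\{a=0\}$, we
have $\diver V=0$ a.e., because $z_j=0$ a.e.\ on $\{c_j=0\}$ for each $j$. By dominated
convergence,
\begin{equation}\label{2.ibp}
  \int_\Omega(c_kz_i-c_iz_k)f(z_i-z_k)dx\le C\int_\Omega Z_N^{\ell-2}|\na\bs||\bet|dx.
\end{equation}

{\em Step 2: A pointwise lower bound.} As $f$ is odd,
$$
  \sum_{i,k=1}^n(c_kz_i-c_iz_k)f(z_i-z_k)=2\sum_{k=1}^nc_k\sum_{i\ne k}z_if(z_i-z_k).
$$
Fix $k$ and put $p_i=z_i-z_k$. Since $\bz\in\T$, we have
$z_i=p_i-n^{-1}\sum_{j\ne k}p_j$. Summing $(p_i-p_j)(f(p_i)-f(p_j))\ge0$ over $i,j\ne k$,
we find that $\sum_{j\ne k}p_j\sum_{i\ne k}f(p_i)\le(n-1)\sum_{i\ne k}p_if(p_i)$. Hence
$$
  \sum_{i\ne k}z_if(p_i)\ge\frac1n\sum_{i\ne k}p_if(p_i)\ge n^{-1-\ell/2}Z_N^\ell.
$$
In the last step we used $\sum_ip_i^2=|\bz|^2+nz_k^2$, which implies that
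$\max_i|p_i|\ge|\bz|/\sqrt n$. We sum \eqref{2.ibp} over $i,k$ and use $\sum_kc_k=1$:
\begin{equation}\label{2.ZN}
  \int_\Omega Z_N^\ell dx\le C\int_\Omega Z_N^{\ell-2}|\na\bs||\bet|dx,
\end{equation}
where $C$ depends only on $n$.

{\em Step 3: Iteration.} Suppose that $\bz\in L^q(\Omega)$ for some $q\in[2,3)$, and
choose $\ell=4q/(q+1)\in(q,3)$. Then $(\ell-2)/\ell+1/(2q)+1/2=1$. We apply H\"older's
inequality and Lemma \ref{lem.LV} to \eqref{2.ZN} and let $N\to\infty$:
$$
  \|\bz\|_\ell^2\le C\|\na\bs\|_{2q}\|\bet\|_2\le C_0\|\bz\|_q^{1/2}\|\bet\|_2,
$$
with $C_0$ independent of $q$. The sequence $q_0=2$, $q_{j+1}=4q_j/(q_j+1)$ increases to
$3$, and
$$
  \|\bz\|_{q_{j+1}}\le(C_0\|\bet\|_2)^{1/2}\|\bz\|_{q_j}^{1/4}.
$$
Thus $\limsup_j\|\bz\|_{q_j}\le(C_0\|\bet\|_2)^{2/3}$. By Fatou's lemma, the same bound
holds for $\|\bz\|_3$. Lemma \ref{lem.LV} with $q=3$ completes the proof.
\end{proof}

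\subsection{A commutator estimate}

\begin{lemma}[Regularization of $\bet$]\label{lem.comm}
The functions $\bet_\eps=F(\bc)\na S_\eps\Delta\bc$ satisfy
$\|\bet_\eps\|_2\le C(\Omega,n)\|\bet\|_2$, and $\bet_\eps\rightharpoonup\bet$ weakly in
$L^2(\Omega)$ as $\eps\to0$. Moreover, if $\bm h\in L^2(\Omega)$ is such that
$\bm V=F(\bc)^T\bm h\in H^1(\Omega)$ and $\bm V\nu=0$ on $\pa\Omega$, then
\begin{equation}\label{2.green}
  \int_\Omega\bm h:\bet\,dx=-\int_\Omega\diver\bm V\cdot\Delta\bc\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,p,g$ be as in the previous proof. We now know that $\na a\in L^6(\Omega)$ and
$p\in L^3(\Omega)$. Set $v=S_\eps p$. Then $\phi=a^2(v-p)$ belongs to $H^1(\Omega)$, with
$$
  \na\phi=a\big(a\na v-g+2(v-p)\na a\big).
$$
Testing $v-p=\eps\Delta v$ with $\phi$ shows that $\int_\Omega\na v\cdot\na\phi\,dx\le0$.
Together with Lemma \ref{lem.bernis}, this gives
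$$
  \|a\na v\|_2\le\|g\|_2+4\|\na a\|_6\|p\|_3\le C\|\bet\|_2.
$$
Since $\eta_{\eps,i}=\sum_ks_k\,s_is_k\na S_\eps(z_i-z_k)$, the bound follows. By
\eqref{1.prod} and $S_\eps\bz\to\bz$ in $L^2(\Omega)$, we have $\bet_\eps\to\bet$ in the
sense of distributions, hence weakly in $L^2(\Omega)$. Finally, \eqref{2.green} is the
limit of the identity
$\int_\Omega\bm h:\bet_\eps dx=-\int_\Omega\diver\bm V\cdot S_\eps\bz\,dx$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We truncate the mobility and the entropy as in \cite{ElGa97,HJT}. The new point is the
identification of the force in Section \ref{sec.ident}. We fix $T>0$. The approximations
exist for all times, so a diagonal argument yields a global solution.

\subsection{An approximate system}

For $\delta\in(0,1)$, let $m_\delta(y)=\min\{1,\max\{\delta,y\}\}$, and define $h_\delta$
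by $h_\delta''=1/m_\delta$ and $h_\delta(1)=h_\delta'(1)=0$. Then $h_\delta\ge0$, and
$h_\delta(y)\ge y^2/(2\delta)$ for $y\le0$. As $\delta\downarrow0$, $h_\delta$ increases,
with limit $y\log y-y+1$ on $[0,1]$. Let $\E^\delta$ be the free energy with entropy
density $h_\delta$. For $\bc\in\R^n$ with $\sum_ic_i=1$, set
$$
  \kappa(\bc)=\sum_{i=1}^nm_\delta(c_i)\in[1,n],\qquad
  \hat c_i=\frac{m_\delta(c_i)}{\kappa(\bc)}\ge\frac\delta n,
$$
so that $\hat\bc\in\Sigma^\circ$. We solve
\begin{equation}\label{3.eq}
  \pa_t\bc=\diver\big(R(\hat\bc)M(\hat\bc)\bze\big),\quad\bze=F(\hat\bc)\na\bm\mu,\quad
  \bm\mu=h_\delta'(\bc)+W'(\bc)-\Delta\bc
\end{equation}
with no-flux conditions, where $h_\delta'$ acts componentwise.

Let $\Pi_N$ be the projection onto the first $N$ Neumann eigenfunctions. We apply $\Pi_N$
to the weak form of the first equation, to the last equation, and to $\bc^0$. Since
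$\one^TRM=0$, this is an ordinary differential equation with continuous right-hand side
on the affine space $\{\sum_ic_i=1\}$. Peano's theorem gives a local solution $\bc^N$.
Testing with $\bm\mu^N$ yields
\begin{equation}\label{3.E}
  \E^\delta(\bc^N(t))+\int_0^t\int_\Omega M(\hat\bc^N)\bze^N:\bze^Ndxd\tau
  =\E^\delta(\Pi_N\bc^0).
\end{equation}
As the mean of $\bc^N$ is conserved, the solution is global. The right-hand side tends to
$\E^\delta(\bc^0)\le\E(\bc^0)$ as $N\to\infty$. Next, using $\sum_i\na c_i^N=0$, we
compute $\int_\Omega\na\bc^N:\na\bm\mu^Ndx$ in two ways:
$$
  \int_\Omega\bigg(\sum_{i=1}^n\frac{|\na c_i^N|^2}{m_\delta(c_i^N)}+|\Delta\bc^N|^2
  +W''(\bc^N)\na\bc^N:\na\bc^N\bigg)dx
  =\sum_{i=1}^n\int_\Omega\frac{\na c_i^N}{(\hat c_i^N)^{1/2}}\cdot\zeta_i^Ndx.
$$
Since $1/\hat c_i\le n/m_\delta(c_i)$, Young's inequality gives
$\|\Delta\bc^N\|_2^2\le C(\|\bze^N\|_2^2+\|\na\bc^N\|_2^2)$. Hence, for $N\ge N(\delta)$,
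\begin{equation}\label{3.est}
  \|\bc^N\|_{L^\infty(0,T;X^1)}+\|\bc^N\|_{L^2(0,T;X^2)}
  +\|\pa_t\bc^N\|_{L^2(0,T;X^{-1})}+\|\bze^N\|_{L^2(Q_T)}\le C,
\end{equation}
with $C$ independent of $N$ and $\delta$.

For fixed $\delta$, the function $h_\delta'+W'$ is Lipschitz continuous. Therefore
\eqref{2.F} and \eqref{3.est} also bound $\bc^N$ in $L^2(0,T;X^3)$ and $\bm\mu^N$ in
$L^2(0,T;X^1)$. By the Aubin--Lions lemma, a subsequence of $\bc^N$ converges in
$L^2(0,T;X^1)\cap C([0,T];L^2(\Omega))$ and a.e. The coefficients are bounded and
continuous, so the limit $(\bc^\delta,\bze^\delta)$ solves \eqref{3.eq}. It satisfies
\eqref{3.est}, and for a.e.\ $t$ it satisfies \eqref{3.E} as an inequality with
right-hand side $\E(\bc^0)$.

\subsection{The limit $\delta\to0$ and identification of the force}\label{sec.ident}

By \eqref{3.est}, along a subsequence, $\bc^\delta\to\bc$ in
$L^2(0,T;X^1)\cap C([0,T];L^2(\Omega))$, a.e., and weakly in $L^2(0,T;X^2)$. Moreover,
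$\bze^\delta\rightharpoonup\bze^*$ weakly in $L^2(Q_T)$. The energy bound gives
$\int_\Omega\min\{c_i^\delta,0\}^2dx\le C\delta$, so $\bc$ has values in $\Sigma$. We have
$$
  \na m_\delta(c_i^\delta)=1_{\{\delta<c_i^\delta<1\}}\na c_i^\delta\to\na c_i
  \quad\mbox{in }L^2(Q_T),
$$
because the indicator tends to one a.e.\ on $\{0<c_i<1\}$ and $\na c_i=0$ a.e.\
elsewhere. Hence $\kappa(\bc^\delta)\to1$ and $\hat\bc^\delta\to\bc$, both in
$L^2(0,T;H^1(\Omega))$ and a.e. In particular, \eqref{1.weak} holds with the flux
$R(\bc)M(\bc)\bze^*$.

We do not know that $F(\hat\bc^\delta)$ converges strongly in $L^2(0,T;H^1(\Omega))$.
However, the polynomial $G(\hat\bc^\delta)$ does. We can therefore pass to the limit in
the sense of distributions in
$$
  R(\hat\bc^\delta)\bze^\delta=\frac{\na\bc^\delta}{\kappa(\bc^\delta)}
  +G(\hat\bc^\delta)W''(\bc^\delta)\na\bc^\delta-G(\hat\bc^\delta)\na\Delta\bc^\delta,
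$$
writing the last term as in \eqref{1.prod}. With $\brho$ from \eqref{1.zeta}, we obtain
for a.e.\ $t$
$$
  \sum_{j=1}^nc_i(\delta_{ij}-c_j)\na\Delta c_j=s_i(\rho_i-\zeta_i^*).
$$
By Lemmas \ref{lem.prod} and \ref{lem.LV}, we may multiply this identity by
$1/(s_i+\eps)$. As $\eps\to0$, the function $c_i/(s_i+\eps)$ converges to $s_i$ uniformly
and in $H^1(\Omega)$. Consequently,
$$
  \eta_i=1_{\{c_i>0\}}(\rho_i-\zeta_i^*).
$$
Since $\rho_i=0$ a.e.\ on $\{c_i=0\}$, this means that
\begin{equation}\label{3.id}
  \zeta_i=1_{\{c_i>0\}}\zeta_i^*\in L^2(Q_T).
\end{equation}
Lemma \ref{lem.M} (ii) now shows that $RM\bze^*=RM\bze$. Thus $\bc$ is a weak solution.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.en}}\label{sec.en}

Let $\bc$ be any weak solution and set $\alpha(t)=\|\bet(t)\|_2$, so that
$\alpha\in L^2(0,T)$. By Lemma \ref{lem.bernis}, for a.e.\ $t$,
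\begin{equation}\label{4.alpha}
  \|\na^2\bc\|_3\le C\alpha^{2/3},\qquad\|\na\bc\|_6+\|\brho\|_2\le C\alpha^{1/3},\qquad
  \|\bJ\|_2\le C(\alpha+1).
\end{equation}

{\em Step 1: The gradient energy.} The operator $-\Delta S_\eps=(I-S_\eps)/\eps$ is
symmetric and bounded on each $X^\sigma$. Hence \eqref{1.weak} and $\bJ=F^TM\bze$ give
$$
  \frac12\int_\Omega\na\bc:\na S_\eps\bc\,dx\bigg|_0^t
  =-\int_0^t\langle\pa_t\bc,S_\eps\Delta\bc\rangle d\tau
  =\int_0^t\int_\Omega M\bze:\bet_\eps\,dxd\tau.
$$
The function $\bc$ is weakly continuous in $H^1(\Omega)$, so $\bc(t)\in H^1(\Omega)$ for
every $t$, and the left-hand side converges as $\eps\to0$. On the right, we use Lemma
\ref{lem.comm} and dominated convergence in time. Thus, for every $t$,
\begin{equation}\label{4.grad}
  \frac12\|\na\bc(t)\|_2^2-\frac12\|\na\bc^0\|_2^2=\int_0^t\int_\Omega M\bze:\bet\,dxd\tau.
\end{equation}
In particular, the norm is continuous, and $\bc\in C([0,T];H^1(\Omega))$. Since
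$\bze=\brho-\bet$ and $P\bet=\bet$,
\begin{equation}\label{4.diss}
  \int_\Omega M\bze:\bet\,dx\le-\lambda_m\alpha^2+C\alpha^{4/3}.
\end{equation}
Young's inequality and Lemma \ref{lem.bernis} yield \eqref{1.reg}.

{\em Step 2: The remaining terms.} Let $\Phi$ be of class $C^2$ near $\Sigma$ and let
$\phi\in C^1(\overline\Omega)$. Mollifying $\bc$ in time, we obtain the usual chain rule
\begin{equation}\label{4.chain}
  \int_\Omega\Phi(\bc)\phi\,dx\bigg|_0^t
  =-\int_0^t\int_\Omega\bJ:\na\big(\phi\,\Phi'(\bc)\big)dxd\tau.
\end{equation}
We take $\phi=1$ and $\Phi(\bc)=\sum_i(c_i+\eps)(\log(c_i+\eps)-1)$. The integrand on the
right is then
$$
  2\sum_{i=1}^n\frac{c_i}{c_i+\eps}(M\bze)_i\cdot\na s_i.
$$
Since $\na s_i=0$ a.e.\ on $\{c_i=0\}$, dominated convergence gives \eqref{1.H}. For
$\Phi=W$, the integrand is $M\bze:FW''\na\bc$. Adding this identity, \eqref{1.H}, and
\eqref{4.grad}, we arrive at \eqref{1.E}. \qed

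\begin{remark}[Identification of the weak limit]
The weak limit of the approximate forces was left unidentified in \cite[Theorem 1]{HJT}.
For the approximation of Section \ref{sec.ex}, we can now show that $\bze^*=\bze$. Lower
semicontinuity in \eqref{3.E} gives
$\E(\bc(t))+\int_0^t\int_\Omega M\bze^*:\bze^*dxd\tau\le\E(\bc^0)$ for a.e.\ $t$. By
\eqref{3.id} and Lemma \ref{lem.M} (ii), we have $M\bze:(\bze^*-\bze)=0$ and
$P(\bze^*-\bze)=\bze^*-\bze$. Hence
$M\bze^*:\bze^*\ge M\bze:\bze+\lambda_m|\bze^*-\bze|^2$, and comparison with \eqref{1.E}
proves the claim.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

We introduce a truncated relative energy, derive a differential inequality for it, and
then prove Corollary \ref{cor}. We may assume that $r\le8/3$. We write $\bw=\bc-\bbc$ and
$$
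  \beta(t)=1+\|\bbc(t)\|_{H^3},\qquad\beta\in L^r(0,T).
$$
Constants may depend on $\bbc$ and $m$, but not on $\bc$. The flux
$\bar\bJ=A(\bbc)\na\bbc-B(\bbc)\na\Delta\bbc$ satisfies $\|\bar\bJ\|_2\le C\beta$, and
Lemma \ref{lem.bernis} gives $\|\na^2\bbc\|_3\le C\beta^{2/3}$. The mean value
$\bw_\Omega$ of $\bw$ is constant in time.

\subsection{A truncated relative energy}

We cannot test the equation for $\bbc$ with $\Delta\bc$, since $\na\Delta\bc$ is not
controlled near the boundary of $\Sigma$. We therefore cut off the weak solution in the
mixed term only. A device of this kind was used by Fischer \cite{Fis17} for the relative
entropy of reaction-diffusion systems. Let $\chi\in C^\infty(\R)$ vanish on
$(-\infty,m/4]$ and equal one on $[m/2,\infty)$. Set $\Theta(\bc)=\bc\prod_i\chi(c_i)$ and
$$
  Y=\frac12\|\na\bc\|_2^2-\int_\Omega\na\Theta(\bc):\na\bbc\,dx+\frac12\|\na\bbc\|_2^2
  +\frac12|\bw_\Omega|^2.
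$$
Note that $\Theta(\bc)=\bc$ and $\Theta'(\bc)=I$ wherever $|\bw|\le m/2$.

\begin{lemma}[Evolution of $Y$]\label{lem.Y}
For a.e.\ $t$, we have $\Theta(\bc)\in X^3$ and $\|\na\Delta\Theta(\bc)\|_2\le C\alpha$.
The function $Y$ is absolutely continuous, and
\begin{equation}\label{5.dY}
  \frac{dY}{dt}=\int_\Omega\Big(M(\bc)\bze:\bet-\bJ:\na\big(\Theta'(\bc)^T\Delta\bbc\big)
  -\bar\bJ:\na\Delta\Theta(\bc)+\bar\bJ:\na\Delta\bbc\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta(\bc)\in H^2_N(\Omega)$ and
$\Delta\Theta(\bc)=\Theta'(\bc)\bz+\Theta''(\bc)[\na\bc,\na\bc]$, where $\bz=\Delta\bc$.
Since $z_j=n^{-1}\sum_k(z_j-z_k)$, Lemma \ref{lem.prod} and \eqref{2.g} give
$$
  \pa_j\Theta_i(\bc)\na z_j=\frac1n\sum_{k=1}^n\frac{\pa_j\Theta_i(\bc)}{s_js_k}\,g_{jk},
$$
where the quotients are smooth functions of $\bc$. By \eqref{4.alpha},
$$
  \|\na\Delta\Theta(\bc)\|_2\le C\big(\alpha+\|\na\bc\|_6\|\na^2\bc\|_3+\|\na\bc\|_6^3\big)
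  \le C\alpha.
$$
Next, for $\bm\phi\in H^1(\Omega)$,
\begin{equation}\label{5.test}
  \bigg|\int_\Omega\bJ:\na\big(\Theta'(\bc)^T\bm\phi\big)dx\bigg|
  \le C(\alpha+1)\big(\|\na\bm\phi\|_2+\alpha^{1/3}\|\bm\phi\|_3\big).
\end{equation}
By \eqref{4.chain} and density, $\Theta(\bc)\in W^{1,1}(0,T;X^{-1})$, and the integral in
\eqref{5.test} equals $-\langle\pa_t\Theta(\bc),\bm\phi\rangle$. The operator
$\Delta S_\eps^2:X^{-1}\to X^1$ is bounded and symmetric, so the product rule yields
$$
  -\int_\Omega\na\Theta(\bc):\na S_\eps^2\bbc\,dx\bigg|_0^t
  =-\int_0^t\int_\Omega\Big(\bJ:\na\big(\Theta'(\bc)^TS_\eps^2\Delta\bbc\big)
  +\bar\bJ:\na S_\eps^2\Delta\Theta(\bc)\Big)dxd\tau.
$$
As $\eps\to0$, the space integral on the right converges for a.e.\ time. It is bounded by
$C(\alpha^2+\beta^2)$, so we may pass to the limit. Adding \eqref{4.grad} for $\bc$ and
for $\bbc$ proves \eqref{5.dY}.
\end{proof}

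\begin{lemma}[Coercivity of $Y$]\label{lem.coer}
There are $\eps_0,C>0$ such that, at each time with $\|\bw\|_{H^1}\le\eps_0$,
$$
  C^{-1}\|\bw\|_{H^1}^2\le Y\le C\|\bw\|_{H^1}^2.
$$
\end{lemma}

\begin{proof}
Let $\omega=\{x\in\Omega:|\bw|>m/2\}$. Since $\bc-\Theta(\bc)$ vanishes outside $\omega$,
\begin{equation}\label{5.diff}
\begin{aligned}
  \Big|Y-\frac12\|\na\bw\|_2^2-\frac12|\bw_\Omega|^2\Big|
  &=\bigg|\int_\omega\na(\bc-\Theta(\bc)):\na\bbc\,dx\bigg|\\
  &\le C\big(\|\na\bw\|_2+\|\na\bbc\|_{L^2(\omega)}\big)\|\na\bbc\|_{L^2(\omega)}.
\end{aligned}
\end{equation}
If $d=1$, we choose $\eps_0$ so small that $\omega$ is empty, and the claim follows from
the Poincar\'e--Wirtinger inequality.

Let $d=2,3$. We have $\bbc\in L^r(0,T;X^3)\cap W^{1,r}(0,T;X^{-1})$. By the trace and
reiteration theorems of real interpolation \cite{BeLo76,PrSi16}, $\bbc$ is continuous on
$[0,T]$ with values in
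$$
  (X^{-1},X^3)_{1-1/r,r}=(X^1,X^2)_{2-4/r,r}.
$$
The gradient maps this space into $(L^2,L^6)_{2-4/r,r}$, which is the Lorentz space
$L^{q,r}(\Omega)$ with $q=6r/(8-r)$. As $q\ge r$, it follows that
$\na\bbc\in C([0,T];L^q(\Omega))$. Here $q>2$, and $q=3$ if $d=3$. Define $\ell$ by
$1/\ell=1/2-1/q$. In both dimensions $H^1(\Omega)\hookrightarrow L^\ell(\Omega)$, so
$|\omega|^{1/\ell}\le(2/m)\|\bw\|_\ell\le C\|\bw\|_{H^1}$ and
$$
  \|\na\bbc\|_{L^2(\omega)}\le C\|\na\bbc\|_{L^q(\omega)}\|\bw\|_{H^1}.
$$
The set $\{\na\bbc(t):0\le t\le T\}$ is compact in $L^q(\Omega)$. Hence
$\|\na\bbc\|_{L^q(\omega)}\to0$ as $|\omega|\to0$, uniformly in $t$. For small $\eps_0$,
the right-hand side of \eqref{5.diff} is therefore an arbitrarily small multiple of
$\|\bw\|_{H^1}^2$, and we conclude as before.
\end{proof}

\subsection{Proof of the stability estimate}\label{sec.stab}

We claim that
\begin{equation}\label{5.claim}
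  \frac{dY}{dt}\le C\beta^r\|\bw\|_{H^1}^2\quad
  \mbox{for a.e.\ $t$ with }\|\bw(t)\|_{H^1}\le\eps_0.
\end{equation}
Set $\theta=1-2/r$. We use the Gagliardo--Nirenberg inequalities
\begin{align}
  \|\bw\|_\infty&\le C\|\bw\|_{H^1}^{1-\theta}\|\bw\|_{H^3}^\theta,\label{5.GN1}\\
  \|\bw\|_\infty^{2+\theta}&\le C\|\bw\|_{H^1}^{2(1-\theta)}\|\bw\|_{W^{2,3}}^{3\theta}.
  \label{5.GN2}
\end{align}
For $d=3$, we have $\theta=1/4$, and they follow from
$\|\bw\|_\infty\le C\|\bw\|_6^{3/4}\|\bw\|_{H^3}^{1/4}$ and
$\|\bw\|_\infty\le C\|\bw\|_6^{2/3}\|\bw\|_{W^{2,3}}^{1/3}$. For $d=2$, they hold for each
$\theta\in(0,1/4]$, since $H^1(\Omega)$ embeds into all $L^\ell(\Omega)$ with
$\ell<\infty$. For $d=1$, they hold with $\theta=0$.

{\em Step 1: Times with $\|\bw\|_\infty\le m/2$.} Here $c_i\ge m/2$ and
$\bc=\Theta(\bc)\in X^3$. Identity \eqref{5.dY} becomes
$dY/dt=\int_\Omega(\bJ-\bar\bJ):\na\Delta\bw\,dx$. By Lemma \ref{lem.M} (iii),
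$$
  \big|\bJ-\bar\bJ+B(\bc)\na\Delta\bw\big|
  \le C|\na\bw|+C|\bw|\big(|\na\bbc|+|\na\Delta\bbc|\big).
$$
Lemma \ref{lem.M} (i), \eqref{2.F}, and Young's inequality lead to
$$
  \frac{dY}{dt}\le-\frac{m\lambda_m}{4}\|\na\Delta\bw\|_2^2+C\|\na\bw\|_2^2
  +C\beta^2\|\bw\|_\infty^2.
$$
Since $2/(1-\theta)=r$, inequality \eqref{5.GN1} gives
$\beta^2\|\bw\|_\infty^2\le\eps\|\bw\|_{H^3}^2+C(\eps)\beta^r\|\bw\|_{H^1}^2$ for any
$\eps>0$. The elliptic estimate $\|\bw\|_{H^3}\le C(\|\na\Delta\bw\|_2+\|\bw\|_{H^1})$ now
yields \eqref{5.claim}.

{\em Step 2: Times with $\|\bw\|_\infty>m/2$.} By the choice of $\eps_0$, this case occurs
only for $d=2,3$. We estimate the four terms in \eqref{5.dY} separately, using
\eqref{4.diss}, \eqref{5.test}, Lemma \ref{lem.Y}, and $\beta\ge1$:
\begin{equation}\label{5.crude}
\begin{aligned}
  \frac{dY}{dt}&\le-\lambda_m\alpha^2+C\alpha^{4/3}
  +C(\alpha+1)\big(\beta+\alpha^{1/3}\beta^{2/3}\big)+C\alpha\beta+C\beta^2\\
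  &\le-\frac{\lambda_m}{2}\alpha^2+C_1\beta^2.
\end{aligned}
\end{equation}
Lemma \ref{lem.bernis} and the boundedness of $\bw$ show that
$\|\bw\|_{W^{2,3}}^3\le C(\alpha^2+\beta^2)$. Since $\|\bw\|_\infty>m/2$, inequality
\eqref{5.GN2} implies that
$$
  1\le C\|\bw\|_{H^1}^{2(1-\theta)}(\alpha^2+\beta^2)^\theta.
$$
We multiply by $\beta^2$ and apply Young's inequality:
$$
  \beta^2\le\eps(\alpha^2+\beta^2)+C(\eps)\beta^r\|\bw\|_{H^1}^2.
$$
For small $\eps$, this gives
$C_1\beta^2\le\lambda_m\alpha^2/2+C\beta^r\|\bw\|_{H^1}^2$. Inserting this bound into
\eqref{5.crude} proves \eqref{5.claim}.

{\em Step 3: Conclusion.} By Theorem \ref{thm.en}, $t\mapsto\|\bw(t)\|_{H^1}$ is
continuous. As long as it has not exceeded $\eps_0$, Lemma \ref{lem.coer},
\eqref{5.claim}, and Gronwall's lemma give $\|\bw(t)\|_{H^1}\le C_*\|\bw(0)\|_{H^1}$, with
$C_*\ge1$ independent of $\bc$. If $\|\bw(0)\|_{H^1}<\eps_0/C_*$, the level $\eps_0$ is
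never reached, and \eqref{1.stab} follows. Otherwise, \eqref{1.reg} gives
$\|\bw(t)\|_{H^1}\le C(1+\|\bw(0)\|_{H^1})\le C\|\bw(0)\|_{H^1}$. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec.cor}

The first statement of Lemma \ref{lem.Y} concerns only the weak solution. It shows that a
weak solution with components bounded below by some $m>0$ lies in $L^2(0,T;X^3)$. For
$d=1$, part (ii) thus follows from Theorem \ref{thm.wsu}. So does (i), because weak
solutions are then continuous on $\overline{Q_T}$ by Theorem \ref{thm.en}.

Let $d=2,3$. We subtract $\one/n$ from $\bc$ and work in spaces of $\T$-valued functions.
We need two known results. First, the generator of an analytic semigroup on a Hilbert
space has maximal $L^r$ regularity on bounded intervals for $1<r<\infty$ \cite{deS64}.
Second, let $O$ be an open subset of $(X^{-1},X^3)_{1-1/r,r}$, let
$L:O\to\mathcal L(X^3,X^{-1})$ and $f:O\to X^{-1}$ be locally Lipschitz continuous, and
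let $v^0\in O$ be such that $L(v^0)$ has maximal $L^r$ regularity. Then the problem
$v'+L(v)v=f(v)$, $v(0)=v^0$, has a solution in
$$
  L^r(0,T_*;X^3)\cap W^{1,r}(0,T_*;X^{-1})\cap C([0,T_*];O)
$$
for some $T_*>0$; see \cite{ClLi94} and \cite[Chapter 5]{PrSi16}.

{\em Proof of (i).} Choose $r$ with $d/2<3-4/r<\sigma$. Then $r>2$, and $r>8/3$ if $d=3$.
The interpolation space contains $X^\sigma$ and embeds into
$H^1(\Omega)\cap C(\overline\Omega)$. Let $O$ correspond to those $\bc$ which are positive
on $\overline\Omega$, and set
$$
  \langle L(\bc)\bm v,\bm\phi\rangle=-\int_\Omega B(\bc)\na\Delta\bm v:\na\bm\phi\,dx,\qquad
  \langle f(\bc),\bm\phi\rangle=-\int_\Omega A(\bc)\na\bc:\na\bm\phi\,dx.
$$
These maps are locally Lipschitz continuous by Lemma \ref{lem.M} (iii). In the Gelfand
triple $X^3\subset X^1\subset X^{-1}$, the operator $L(\bc^0)$ is associated with the
bounded form $\int_\Omega B(\bc^0)\na\Delta\bm v:\na(\Delta\bm\psi-\bm\psi)dx$. By
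\eqref{2.F}, this form satisfies G{\aa}rding's inequality. Hence $-L(\bc^0)$ generates an
analytic semigroup on $X^{-1}$ with domain $X^3$. We obtain a positive solution in
$L^r(0,T_*;X^3)$, and Theorem \ref{thm.wsu} applies.

{\em Proof of (ii) for $d=2$.} Let $\bbc$ be a weak solution with $\bar c_i\ge m$. We may
assume that $1<\sigma<2$. We improve the time integrability by a perturbation argument of
Meyers type. Given $\bm h$, let $\bm v$ solve
$\pa_t\bm v+\lambda_M\Delta^2\bm v=\diver\bm h$ in $X^{-1}$ with $\bm v(0)=0$, where
$\langle\diver\bm h,\bm\phi\rangle=-\int_\Omega\bm h:\na\bm\phi\,dx$. Put
$\mathcal K\bm h=\lambda_M\na\Delta\bm v$. Testing with $-\Delta\bm v$ shows that
$\mathcal K$ has norm at most one on $L^2(Q_T)$. By maximal regularity, it is bounded on
$L^4(0,T;L^2(\Omega))$. By interpolation, its norm on $L^r(0,T;L^2(\Omega))$ is at most
$1+o(1)$ as $r\downarrow2$. The function $\bm g=\lambda_M\na\Delta\bbc\in L^2(Q_T)$ solves
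$$
  \bm g=\mathcal K\big((I-B(\bbc)/\lambda_M)\bm g\big)+\mathcal K\big(A(\bbc)\na\bbc\big)
  +\lambda_M\na\Delta e^{-t\lambda_M\Delta^2}\bc^0.
$$
The $L^2(\Omega)$ norm of the last term is at most $Ct^{-(3-\sigma)/4}$, and
$A(\bbc)\na\bbc\in L^\infty(0,T;L^2(\Omega))$. On $\T$, the matrix $I-B(\bbc)/\lambda_M$
has norm at most $1-m\lambda_m/\lambda_M<1$. For $r>2$ close to $2$, the right-hand side
thus defines a contraction on both $L^2(Q_T)$ and $L^r(0,T;L^2(\Omega))$. The two fixed
points coincide, so $\bbc\in L^r(0,T;X^3)$, and Theorem \ref{thm.wsu} applies. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.vac}}\label{sec.vac}

We show first that, at admissible states, $A$ is positive in the directions in which $G$
degenerates. Then we estimate the relative gradient energy.

\subsection{Admissible states}

\begin{lemma}[Combined coercivity]\label{lem.adm}
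Let $\Gamma\subset\Sigma$ be a compact set of admissible states. There are
$\lambda,\Lambda>0$ such that
$$
  \bz\cdot A(\bc)\bz+\Lambda\,\bz\cdot G(\bc)\bz\ge\lambda|\bz|^2\quad
  \mbox{for all }\bc\in\Gamma,\ \bz\in\T.
$$
\end{lemma}

\begin{proof}
We use the compactness argument of Finsler's lemma. If the claim fails for
$\Lambda=1/\lambda=1,2,\ldots$, then a subsequence yields $\bc\in\Gamma$ and a unit vector
$\bz\in\T$ with $F(\bc)\bz=0$ and $\bz\cdot A(\bc)\bz\le0$. Let $\Z=\Z(\bc)$ and $k=|\Z|$.
By the identity in \eqref{2.F}, all $z_j$ with $j\notin\Z$ have the same value. Since
$\bz\in\T$, this value is $z_*=-(n-k)^{-1}\sum_{i\in\Z}z_i$. In particular, $z_i\ne0$ for
some $i\in\Z$. Using $B\bz=0$ and Lemma \ref{lem.M} (iv), we compute
$$
  \bz\cdot A\bz=(\bz-z_*\one)\cdot A^0\bz
  =\sum_{i\in\Z}\frac{(z_i-z_*)z_i}{K_{ii}}
  =|\bm x|^2+\frac{(\bm a\cdot\bm x)(\bm b\cdot\bm x)}{n-k},
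$$
where $x_i=K_{ii}^{-1/2}z_i$, $a_i=K_{ii}^{1/2}$, and $b_i=K_{ii}^{-1/2}$ for $i\in\Z$.
The eigenvalues of $\bm a\bm b^T+\bm b\bm a^T$ are at least
$\bm a\cdot\bm b-|\bm a||\bm b|=k-|\bm a||\bm b|$. Hence, by \eqref{1.adm},
$$
  \bz\cdot A\bz\ge\frac{2n-k-|\bm a||\bm b|}{2(n-k)}|\bm x|^2>0,
$$
which is a contradiction.
\end{proof}

\subsection{Proof of the stability estimate}

Let $\bw=\bc-\bbc$ and
$$
  \gamma(t)=1+\alpha(t)^{1/3}+\|\bbc(t)\|_{H^4},\qquad\gamma\in L^4(0,T).
$$
By Lemma \ref{lem.M} (iv), the identity $RM\brho=A(\bc)\na\bc$ holds without positivity.
In particular, $\bar\bJ=A(\bbc)\na\bbc-B(\bbc)\na\Delta\bbc$, and $\bar\bJ\nu=0$ on
$\pa\Omega$. Moreover, $\|\diver\bar\bJ\|_2\le C(1+\|\bbc\|_{H^4}^2)$, so
$\pa_t\bbc=\diver\bar\bJ\in L^2(Q_T)$. It follows that
$\bbc\in C([0,T];H^2(\Omega))\subset C(\overline{Q_T})$. We apply Lemma \ref{lem.adm} to
the range of $\bbc$.

{\em Step 1: The relative gradient energy.} We apply the product rule to
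$\int_\Omega\na\bc:\na S_\eps^2\bbc\,dx$, as in Lemma \ref{lem.Y}, and let $\eps\to0$:
$$
  \frac{d}{dt}\int_\Omega\na\bc:\na\bbc\,dx
  =\int_\Omega\big(\bJ:\na\Delta\bbc-\diver\bar\bJ\cdot\Delta\bc\big)dx.
$$
Set $\bxi=\bet-F(\bc)\na\Delta\bbc=F(\bc)\na\Delta\bw$, so that $P(\bc)\bxi=\bxi$. The
previous identity, $\bJ=F^TM\bze$, and \eqref{4.grad} for both solutions give
$$
  \frac12\frac{d}{dt}\|\na\bw\|_2^2
  =\int_\Omega\big(M(\bc)\bze:\bxi+\diver\bar\bJ\cdot\Delta\bw\big)dx.
$$
Formula \eqref{2.green} remains true with $(\bet,\bc)$ replaced by $(\bxi,\bw)$, since the
part containing $\bbc$ is an ordinary integration by parts. We write
$M\bze=-M\bxi+\bm h$, where $\bm h=M(\brho-F\na\Delta\bbc)$ and all matrices are evaluated
at $\bc$. For a.e.\ $t$, the field
$$
  \bm V=F^T\bm h=A(\bc)\na\bc-B(\bc)\na\Delta\bbc
$$
lies in $H^1(\Omega)$ and has zero normal trace. Therefore,
\begin{equation}\label{6.rel}
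  \frac12\frac{d}{dt}\|\na\bw\|_2^2+\lambda_m\|\bxi\|_2^2
  \le-\int_\Omega\diver(\bm V-\bar\bJ)\cdot\Delta\bw\,dx.
\end{equation}
The same formula with $\bm h=F(\bc)\na\bw$ yields
\begin{equation}\label{6.G}
  \int_\Omega\diver\big(G(\bc)\na\bw\big)\cdot\Delta\bw\,dx\le\|\na\bw\|_2\|\bxi\|_2.
\end{equation}

{\em Step 2: Freezing the coefficients at $\bbc$.} We write
$$
  \diver(\bm V-\bar\bJ)=A(\bbc)\Delta\bw+\bm r_1,\qquad
  \diver\big(G(\bc)\na\bw\big)=G(\bbc)\Delta\bw+\bm r_2.
$$
Since $\bm V-\bar\bJ=A(\bc)\na\bc-A(\bbc)\na\bbc-(B(\bc)-B(\bbc))\na\Delta\bbc$ and
$A,B,G\in C^2(\Sigma)$,
\begin{align*}
  |\bm r_1|+|\bm r_2|&\le C|\bw|\big(|\Delta\bc|+|\Delta\bbc|+|\na\bbc|^2
  +|\na\bbc||\na\Delta\bbc|\big)\\
  &\phantom{xx}+C|\bw||\Delta^2\bbc|+C|\na\bw|\big(|\na\bc|+|\na\bbc|+|\na\Delta\bbc|\big).
\end{align*}
By \eqref{4.alpha} and the Sobolev embedding, the first bracket is bounded by $C\gamma^2$
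in $L^3(\Omega)$, and the last bracket by $C\gamma$ in $L^6(\Omega)$. For $d\le3$, we have
$$
  \|\bw\|_6\le C\|\bw\|_{H^1},\qquad
  \|\bw\|_\infty+\|\na\bw\|_3\le C\|\bw\|_{H^1}^{1/2}\|\bw\|_{H^2}^{1/2}.
$$
Hence, for any $\eps>0$,
\begin{equation}\label{6.r}
\begin{aligned}
  \|\bm r_1\|_2+\|\bm r_2\|_2&\le C\gamma^2\|\bw\|_{H^1}
  +C\gamma\|\bw\|_{H^1}^{1/2}\|\bw\|_{H^2}^{1/2}\\
  &\le\eps\|\Delta\bw\|_2+C(\eps)\gamma^2\|\bw\|_{H^1}.
\end{aligned}
\end{equation}

{\em Step 3: Combining the estimates.} We add $\Lambda$ times \eqref{6.G} to
\eqref{6.rel} and use Lemma \ref{lem.adm}:
$$
  \frac12\frac{d}{dt}\|\na\bw\|_2^2+\lambda_m\|\bxi\|_2^2+\lambda\|\Delta\bw\|_2^2
  \le\Lambda\|\na\bw\|_2\|\bxi\|_2+\big(\|\bm r_1\|_2+\Lambda\|\bm r_2\|_2\big)\|\Delta\bw\|_2.
$$
By \eqref{6.r}, Young's inequality, and the conservation of $\bw_\Omega$,
$$
  \frac{d}{dt}\big(\|\na\bw\|_2^2+|\bw_\Omega|^2\big)
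  \le C\gamma^4\big(\|\na\bw\|_2^2+|\bw_\Omega|^2\big).
$$
If $\|\bw(0)\|_{H^1}\le1$, then \eqref{1.reg} bounds $\int_0^T\gamma^4dt$ independently of
$\bc$, and Gronwall's lemma gives \eqref{1.stab}. Otherwise, \eqref{1.stab} follows
directly from \eqref{1.reg}, as in Section \ref{sec.stab}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec.exam}

We verify (K1)--(K4) and evaluate condition \eqref{1.adm} for three models. The first two
are also considered in \cite{HJT}.

\subsection{Classical Maxwell--Stefan friction}

Let $K_{ij}=\delta_{ij}\sum_\ell k_{i\ell}c_\ell-k_{ij}c_i$ with $k_{ij}=k_{ji}$ and
$0<k_*\le k_{ij}\le k^*$ for $i\ne j$. Then $K$ is a polynomial, $D$ is continuous, and
$$
  \bz\cdot D\bz=\frac12\sum_{i,j=1}^nk_{ij}(s_jz_i-s_iz_j)^2\ge k_*|P\bz|^2.
$$
Thus (K1)--(K4) hold. For $i\in\Z(\bc)$, we have
$K_{ii}=\sum_\ell k_{i\ell}c_\ell\in[k_*,k^*]$. By the Kantorovich inequality, the
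left-hand side of \eqref{1.adm} is at most $|\Z|^2(k_*+k^*)^2/(4k_*k^*)$. Since
$|\Z|\le n-1$, all states are admissible if
$$
  \frac{k^*}{k_*}<\bigg(\frac{\sqrt n+1}{\sqrt n-1}\bigg)^2.
$$
For ternary mixtures, the bound equals $7+4\sqrt3\approx13.9$. In this range, Theorem
\ref{thm.vac} places no restriction on the values of the strong solution.

\subsection{A vapor deposition model}

For the system
$$
  \pa_tc_i=\diver\sum_{j=1}^nk_{ij}c_ic_j\na(\mu_i-\mu_j),\qquad i=1,\ldots,n,
$$
the matrices $D$ and $M$ of the previous example exchange their roles, and so do $K$ and
$A^0$. Lemma \ref{lem.M}, applied to that example, shows that (K1)--(K4) hold and that
$K_{ii}=(\sum_\ell k_{i\ell}c_\ell)^{-1}$ for $i\in\Z(\bc)$. Condition \eqref{1.adm} is
invariant under $K_{ii}\mapsto1/K_{ii}$, so the admissible states are the same as before.

\subsection{The degenerate Cahn--Hilliard equation}

Take $n=2$, $k_{12}=1$, and $W=\theta_0c_1c_2$ near $\Sigma$ in the first example. Then
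$v=c_1-c_2$ solves the equation with Flory--Huggins potential and degenerate mobility
studied in \cite{ElGa96},
$$
  \pa_tv=\frac12\diver\bigg((1-v^2)\na\Big(\log\frac{1+v}{1-v}-\theta_0v-\Delta v\Big)\bigg).
$$
Every weak solution in our sense satisfies the energy equality. It coincides with any
solution in $L^4(0,T;X^4)$ having the same datum, whether or not that solution attains the
pure phases $\pm1$. For instance, let $\theta_0>0$ be a Neumann eigenvalue of $-\Delta$,
with eigenfunction $\varphi$ normalized by $\|\varphi\|_\infty=1$. Then
$v=e^{-\theta_0t}\varphi$ is a smooth solution which touches a pure phase at $t=0$, so
hypothesis (e) fails. By Theorem \ref{thm.vac}, it is the only weak solution with datum
$\varphi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
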